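\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Klein bottles, taut foliations, and graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed orientable graph manifolds admit a taut foliation, with no assumption of coorientability. A graph manifold with infinite fundamental group admits one exactly when it is not an L-space, or contains two disjoint Klein bottles, or becomes a non-L-space when a neighborhood of a Klein bottle is reglued so as to exchange its two Seifert fibers.
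\end{abstract}

\maketitle

\section{Introduction}
A foliation $\sF$ of a closed orientable three-manifold $Y$ is taut if every leaf meets a closed transversal.\footnote{Foliations have codimension one and are of class $C^0$. Manifolds are connected, and Floer homology has coefficients in $\bZ/2\bZ$.} The obstruction to coorienting $\sF$ is a class $w(\sF)\in H^1(Y;\bZ/2\bZ)$. If $\sF$ is taut and $w(\sF)=0$, then $Y$ cannot be an L-space, that is, a rational homology sphere with $\dim\widehat{\mathit{HF}}(Y)=|H_1(Y;\bZ)|$ \cite{OS,Bowden,KR}. For graph manifolds, by which we mean prime manifolds all of whose JSJ pieces are Seifert fibered, there is no other obstruction. Building on work of Boyer and Clay \cite{BC}, Hanselman, Rasmussen, Rasmussen and Watson proved that a closed orientable graph manifold has a coorientable taut foliation precisely when it is a non-L-space \cite{HRRW}; see also \cite{Rasmussen}.

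This criterion says nothing about foliations with $w(\sF)\neq0$, and L-spaces can carry these. For example, let $N$ be the orientable twisted $I$-bundle over the Klein bottle. A union of two copies of $N$ is tautly foliated by parallel tori and two Klein bottles, and it is an L-space whenever $b_1=0$ \cite{BGW}. Passing to a double cover does not decide the matter, since a foliation of the cover need not descend.

For Seifert fibered spaces the existence of taut foliations is governed by the theory of horizontal foliations \cite{EHN,JN,Naimi} and by work of Brittenham \cite{Br93}. Brittenham, Naimi and Roberts found non-Seifert graph manifolds without taut foliations \cite{BNR}, and Caillat-Gibert and Matignon asked for a classification of all such manifolds in terms of their pieces and gluing maps \cite[Question 1.9]{CM}. The results above answer this question for coorientable foliations. Here we answer it in general.

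The manifold $N$ has two Seifert fibrations. One is over the M\"obius band, and its fiber $\lambda$ is the rational longitude of $N$. The other is over the orbifold $D^2(2,2)$, and we call its fiber $\phi$. These slopes form a basis of $H_1(\partial N;\bZ)$. An embedded Klein bottle $K\subset Y$ has a neighborhood homeomorphic to $N$. Let $Y_K$ be the result of removing this neighborhood and regluing it by a map exchanging $\lambda$ and $\phi$. The signs in this exchange do not matter, since every change of sign extends over $N$ \cite[Section 2.2]{BC}.

\begin{theorem}\label{main}
A closed orientable graph manifold $Y$ with infinite fundamental group admits a taut foliation if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] $Y$ is a non-L-space;
\item[(ii)] $Y$ contains two disjoint Klein bottles;
\item[(iii)] $Y$ contains a Klein bottle $K$ such that $Y_K$ is a non-L-space.
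\end{itemize}
\end{theorem}

Manifolds with finite fundamental group have no taut foliations by Novikov's theorem, and (i) holds when $b_1(Y)>0$. In the remaining case the answer can be read from the pieces. We may cut $Y$ into Seifert fibered pieces over orientable orbifolds of genus zero, with non-matching fibers; we call this a \emph{planar decomposition} (see Section \ref{sec:pieces}). In such a piece, an arc joining two cone points of order two has a Klein bottle as its preimage, and we call these Klein bottles \emph{vertical}. Writing $n(P)$ for the number of singular fibers of order two in a piece $P$, set
\[\kappa=\sum_P\left\lfloor \tfrac12 n(P)\right\rfloor .\]

\begin{theorem}\label{count}
Let $Y$ be a graph manifold rational homology sphere with infinite fundamental group, equipped with a planar decomposition.
\begin{itemize}
\item[(1)] If $\kappa=0$, then every taut foliation of $Y$ is coorientable.
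\item[(2)] If $\kappa=1$ and $K$ is any vertical Klein bottle, then $Y$ admits a taut foliation if and only if at least one of $Y$ and $Y_K$ is a non-L-space.
\item[(3)] If $\kappa\ge2$, then $Y$ admits a taut foliation.
\end{itemize}
\end{theorem}

In particular, in the absence of Klein bottles the Floer-theoretic obstruction to Anosov flows on graph manifolds needs no orientability hypothesis.

\begin{corollary}
A graph manifold L-space containing no Klein bottle has no taut foliation and no Anosov flow.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{main} and Novikov's theorem. The weak stable foliation of an Anosov flow has no compact leaves, and so it is taut.
\end{proof}

Following \cite{BC,HRRW}, we test a slope $\alpha$ on a boundary torus by forming an \emph{$N$-filling} along it, that is, by attaching $N$ so that $\lambda$ is identified with $\alpha$. From this point of view $Y$ and $Y_K$ are $N$-fillings of the exterior of $K$ along $\lambda$ and $\phi$, respectively. The main work is to show that these two tests account for all taut foliations when $\kappa=1$. It is done by the following cutting theorem.

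\begin{theorem}\label{cutting}
Let $Y$ be as in Theorem \ref{count}, and let $\sF$ be a taut foliation of $Y$.
\begin{itemize}
\item[(1)] The class $w(\sF)$ is Poincar\'e dual to a disjoint, possibly empty, union of vertical Klein bottles.
\item[(2)] If $\kappa=1$ and $w(\sF)$ is dual to a vertical Klein bottle $K$, then $Y$ or $Y_K$ admits a coorientable taut foliation.
\end{itemize}
\end{theorem}

\section{Pieces and slopes}\label{sec:pieces}
From now on, unless stated otherwise, $Y$ is a graph manifold rational homology sphere with infinite fundamental group. Thus $Y$ is irreducible, and every closed orientable surface in $Y$ separates. We will repeatedly use the following observation:
\begin{itemize}
\item[($*$)] A closed leaf of a taut foliation cannot bound a submanifold on which the foliation is coorientable.
\end{itemize}
Indeed, a transversal entering such a submanifold could never leave it.

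A \emph{knot manifold} is a compact, orientable, irreducible three-manifold whose boundary is an incompressible torus. The exterior of any Klein bottle in $Y$ is a knot manifold. It is irreducible because a ball contains no Klein bottle. It is not a solid torus because every Dehn filling of $N$ is reducible or has finite fundamental group.

{\bf Planar decompositions.}
Since $b_1(Y)=0$, the base of each JSJ piece is a sphere or a projective plane, possibly with holes and cone points \cite[Section 2.2]{BC}. Give each piece homeomorphic to $N$ its fibration over $D^2(2,2)$. From every other piece with non-orientable base, cut off the preimage of a M\"obius band avoiding the cone points. This is a copy of $N$, which we also refiber over $D^2(2,2)$.

The result is a planar decomposition of $Y$. It consists of a possibly empty family $\sT$ of incompressible tori, cutting $Y$ into Seifert fibered pieces over orientable orbifolds of genus zero. No piece is a solid torus or $T^2\times I$, and the fibers on the two sides of each torus have different slopes.

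A surface in a Seifert fibered space is \emph{vertical} if it is a union of fibers, and \emph{horizontal} if it is transverse to the fibers. A compact horizontal surface in one of our pieces is non-separating. Consequently, the only piece that can contain a horizontal annulus or torus is $N$: the base must have orbifold Euler characteristic zero, and the closed case is excluded by $b_1(Y)=0$. A horizontal annulus in $N$ has boundary slope $\lambda$.

{\bf Foliations of the pieces.}
To \emph{thicken} a leaf is to replace it by an interval bundle foliated by parallel leaves. This affects neither tautness nor $w(\sF)$. On a transverse torus, it affects neither the presence of Reeb annuli nor the presence and slope of closed leaves. We need two results from the theory of essential laminations. The first is due to Brittenham and Roberts \cite{BR}, extending work of Roussarie and Thurston, and the second to Brittenham \cite{Br93,Br97,Br99}. See \cite{BNR} for their use on graph manifolds.

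\begin{theorem}\label{position}
\begin{itemize}
\item[(1)] Given a taut foliation $\sF$ of $Y$ and finitely many disjoint incompressible tori, one can thicken finitely many leaves and isotope $\sF$ so that each torus is either a leaf or transverse to $\sF$, and so that the restriction of $\sF$ to each complementary piece is essential (it has no Reeb or half-Reeb components). The tori may be put in this position one at a time.
\item[(2)] Let $\sF$ be an essential foliation of a compact orientable Seifert fibered space with orientable base, each boundary component being a leaf or transverse to $\sF$. After thickening finitely many leaves and an isotopy, either every leaf is vertical or horizontal, or some leaf is a horizontal annulus or torus.
\end{itemize}
\end{theorem}

Neither statement assumes coorientability. The one exception to (1) allowed in \cite{BR} is a cylindrical component. A transversal entering such a component cannot leave it, so there are none in a taut foliation. The second alternative in (2) accounts for Reeb sublaminations with horizontal boundary. The sources work with the lamination obtained by splitting $\sF$ along finitely many leaves. In the first alternative each gap is a union of fibers or an interval bundle made of subarcs of fibers, and we have refilled it accordingly.

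\begin{lemma}\label{reeb}
Let $P$ be a Seifert fibered space with orientable base which is either $N$ or contains no horizontal annulus. Let $\sF$ be an essential foliation of $P$ as in Theorem \ref{position}(2), transverse to a boundary torus $T$. If $\sF\cap T$ has a Reeb annulus, then either its slope is the fiber of $P$, or $P=N$ and its slope is $\lambda$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{position}(2). If some leaf is a horizontal annulus, then $P=N$ and all closed leaves on $T$ have slope $\lambda$. Otherwise every leaf is vertical or horizontal. If a closed leaf on $T$ does not have the fiber slope, then it meets every fiber in $T$, so no vertical leaf meets $T$. Hence $\sF\cap T$ is transverse to the fibers. These cross every annulus between closed leaves, and so no such annulus is a Reeb annulus.
\end{proof}

\begin{lemma}\label{vertical}
Let $\sF$ be a coorientable taut foliation of a closed orientable manifold $Z$. Let $Q\subset Z$ be Seifert fibered over an orientable orbifold of genus zero, with each component of $\partial Q$ separating $Z$ and transverse to $\sF$. Suppose that, after thickening leaves and an isotopy, every leaf of $\sF|_Q$ is vertical or horizontal, and some leaf is vertical. Then $\sF\cap\partial Q$ has a closed leaf with the fiber slope.
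\end{lemma}
\begin{proof}
Suppose not, so that no vertical leaf meets $\partial Q$. The closure of a vertical leaf consists of vertical leaves. It contains no singular fiber, since a vertical surface can contain a singular fiber only if the fiber has order two, and then the surface is one-sided. It therefore projects to a compact, transversely oriented, one-dimensional lamination in the interior of a surface of genus zero. By the Poincar\'e--Bendixson theorem this lamination has a closed leaf. The torus above it separates $Z$ and is isotopic to a leaf of $\sF$, contradicting ($*$).
\end{proof}

{\bf Detected slopes.}
Slope detection was introduced by Boyer and Clay \cite{BC}. We use it in the form given by Boyer, Gordon and Hu.

\begin{definition}\cite{BGH}
A rational slope $\alpha$ is \emph{detected} on a knot manifold $M$ if $M$ has a coorientable taut foliation which is transverse to $\partial M$, and whose restriction to $\partial M$ has a closed leaf of slope $\alpha$ and no Reeb annuli.
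\end{definition}

\begin{theorem}\label{detection}
\begin{itemize}
\item[(1)] The rational longitude of a knot manifold is detected \cite[Theorem 5.5]{Gabai83}. It is the only detected slope on $N$ \cite{BC}.
\item[(2)] If two knot manifolds are glued so as to identify detected slopes, then their union has a coorientable taut foliation \cite{BGH}.
\item[(3)] If a rational homology sphere with a coorientable taut foliation is a union of two knot manifolds, then some rational slope is detected on both \cite{Lyu}.
\end{itemize}
\end{theorem}

For graph manifolds, see also \cite{BC,BC2}. Foliations that are not coorientable give rise to detected slopes as follows.

\begin{lemma}\label{restrict}
Let $\sF$ be a taut foliation of $Y$, and let $M\subset Y$ be a knot manifold on which $w(\sF)$ vanishes. If $\sF$ meets $\partial M$ transversely, with a closed leaf of slope $\alpha$ and no Reeb annuli, then $\alpha$ is detected on $M$.
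\end{lemma}
\begin{proof}
We need only check that $\sF|_M$ is taut. The foliation of $\partial M$ is a suspension, so the leaves meeting $\partial M$ meet a closed transversal there. Non-compact leaves always meet closed transversals. A closed leaf in the interior of $M$ would be orientable, and so would bound a submanifold of $M$, contrary to ($*$).
\end{proof}

\section{Cutting along Klein bottles}
Fix a planar decomposition $\sT$ and a taut foliation $\sF$ of $Y$, and write $w=w(\sF)$. We apply Theorem \ref{position}(2) to one piece at a time. The conclusions we draw are unaffected by thickening and isotopy, so the modifications made in different pieces need not be compatible.

{\bf The proof of Theorem \ref{cutting}(1).}
Put the tori of $\sT$ in the position given by Theorem \ref{position}(1). We first show that $w$ vanishes on each $T\in\sT$. If $T$ is a leaf, this holds because $T$ is two-sided. If $T$ is transverse to $\sF$ and has no Reeb annulus, then $\sF\cap T$ is a suspension and is coorientable. Suppose that $T$ has a Reeb annulus. The fibers on the two sides of $T$ differ, so Lemma \ref{reeb} shows that $T$ bounds a piece $N$ and that the annulus has slope $\lambda$. A closed leaf in $T$ is two-sided, which gives $w(\lambda)=0$. The class $\phi$ is twice a singular fiber of $N$, which gives $w(\phi)=0$. Thus $w$ vanishes on $T$ in this case too.

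Now let $P$ be a piece. We claim that $w$ vanishes on every fiber of $P$ other than the singular fibers of order two. For $P=N$ this says only that $w(\phi)=0$. For any other piece we may suppose that every leaf is vertical or horizontal, so that each fiber is a closed transversal or lies in a vertical leaf. A foliation is coorientable along a closed transversal, and a vertical leaf is two-sided along a regular fiber. A singular fiber of order at least three cannot lie in a vertical leaf, since at least three sheets would meet along it. This proves the claim.

Remove fibered neighborhoods of the singular fibers $c_1,\ldots,c_m$ from $P$, and choose a section over the remaining base. Its boundary consists of curves in $\partial P$ and one curve $s_j$ near each $c_j$. Hence $\sum_j w(s_j)=0$. Each $s_j$ is homologous to a multiple of $c_j$, and this multiple is odd when $c_j$ has order two. It follows that the fibers of $P$ on which $w$ is non-zero are even in number, and all have order two.

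Join the corresponding cone points in pairs by disjoint arcs, and do the same in every piece. The class dual to the resulting vertical Klein bottles agrees with $w$ on all fibers and on all tori of $\sT$, and these generate the first homology of each piece. Since all the tori separate, the Mayer--Vietoris sequence shows that a class in $H^1(Y;\bZ/2\bZ)$ is determined by its restrictions to the pieces. \hfill$\Box$

{\bf The proof of Theorem \ref{cutting}(2).}
Write $Y=M\cup N$, where $N$ is a fibered neighborhood of $K$; if the piece containing $K$ is itself a copy of $N$, we take the whole piece. The tori of $\sT$ in the interior of $M$ cut it into Seifert fibered pieces with non-matching fibers. None is a solid torus or $T^2\times I$, and none is a copy of $N$ because $\kappa=1$. So all their bases have negative orbifold Euler characteristic. Let $P$ be the piece of $M$ adjacent to $T=\partial N$, and set $Q=P\cup N$.

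Apply Theorem \ref{position}(1), first to the tori in the interior of $M$ and then to $T$. The foliation is then essential on $Q$, as well as on $N$ and on each piece of $M$. Since $w$ vanishes on $M$, it follows from ($*$) that none of these tori is a leaf. The double cover determined by $w$ is
\[\widetilde Y=M\cup (T^2\times I)\cup M,\]
and the lifted foliation $\widetilde\sF$ is coorientable and taut.

We claim that $\sF\cap T$ has a closed leaf whose slope $\alpha$ is $\lambda$ or $\phi$. Apply Theorem \ref{position}(2) to $N$. If some leaf is a horizontal annulus, its boundary has slope $\lambda$. Otherwise every leaf is vertical or horizontal. They are not all horizontal, because $w$ is non-zero on the singular fibers of $N$. Lemma \ref{vertical}, applied to $T^2\times I\subset\widetilde Y$ with the lifted fibration, then gives a closed leaf of slope $\phi$. This proves the claim.

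Let $W=Y$ if $\alpha=\lambda$, and let $W=Y_K$ if $\alpha=\phi$. In either case $W$ is an $N$-filling of $M$ along $\alpha$. We will show that $W$ has a coorientable taut foliation. If $\sF\cap T$ has no Reeb annulus, then $\alpha$ is detected on $M$ by Lemma \ref{restrict}, and Theorem \ref{detection}(1) and (2) finish the proof.

Suppose that $\sF\cap T$ has a Reeb annulus. In this case we cut $W$ along a different torus. By Lemma \ref{reeb}, $\alpha$ is the fiber of $P$. As $\alpha$ is also a fiber of $N$, the fibration of $P$ extends over $Q$. It lifts to a fibration of
\[\widetilde Q=P\cup(T^2\times I)\cup P\subset\widetilde Y,\]
whose base is orientable, of genus zero, and of negative orbifold Euler characteristic. By Theorem \ref{position}(2), every leaf of $\widetilde\sF|_{\widetilde Q}$ can be made vertical or horizontal.

If all the leaves were horizontal, they would be orbifold covers of the base, and their fundamental groups would inject into its orbifold fundamental group. However, a closed leaf of $\sF\cap T$ lifts to a loop which lies in a leaf and is freely homotopic to a regular fiber. So some leaf is vertical. By Lemma \ref{vertical}, there is a component $T'$ of $\partial Q$ on which $\sF$ has a closed leaf whose slope $h$ is the fiber of $P$.

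The torus $T'$ lies between two pieces of $M$, so it has no Reeb annuli by Lemma \ref{reeb}. It cuts $W$ into two knot manifolds $M'$ and $M''$, where $M'\subset M$ and $M''$ contains $P$ and the attached copy of $N$. By Lemma \ref{restrict}, $h$ is detected on $M'$. In $M''$ the curve $h$ is isotopic through $P$ to $\alpha$, which is the rational longitude of the attached copy of $N$. Thus $h$ is a torsion class in $H_1(M'';\bZ)$, and so it is the rational longitude of $M''$. Theorem \ref{detection}(1) and (2) again give a coorientable taut foliation of $W$. \hfill$\Box$

\section{The main theorem}

{\bf Two constructions.}
It remains to produce foliations from conditions (ii) and (iii) of Theorem \ref{main}. The first case is a direct application of Gabai's theorem.

\begin{proposition}\label{two}
If $Y$ contains two disjoint Klein bottles, then $Y$ admits a taut foliation.
\end{proposition}
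\begin{proof}
Let $N_1$ and $N_2$ be disjoint neighborhoods of the Klein bottles, and let $X$ be the closure of their complement. Then $X$ is irreducible and has incompressible boundary. Identifying its two boundary components gives a closed, orientable, irreducible manifold containing a non-separating incompressible torus. By \cite[Theorem 5.5]{Gabai83}, this torus is a leaf of a coorientable taut foliation. Cutting along it, we obtain a foliation of $X$ tangent to $\partial X$. There is a transverse arc from $\partial N_1$ to $\partial N_2$, and every leaf meets such an arc or a closed transversal.

Foliate each $N_i$ by its Klein bottle and by tori parallel to its boundary. An $I$-fiber of $N_i$ is a transverse arc meeting all of these leaves. Given a transverse arc across $X$, follow it, then an $I$-fiber of $N_2$, then a parallel copy of the arc in reverse, and then an $I$-fiber of $N_1$. Consecutive segments lie on opposite sides of a torus leaf. Joining them by paths in that leaf and tilting these paths gives a closed transversal. Hence the foliation of $Y$ is taut.
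\end{proof}

The second construction shows that $\phi$ can play the role of a detected slope on $N$ once coorientations are dropped. Given increasing homeomorphisms $f_1,\ldots,f_k$ of $I=[0,1]$, write $f_1*\cdots*f_k$ for the homeomorphism acting by a rescaled copy of $f_j$ on the $j$th of $k$ equal subintervals. Write $\bar f(t)=1-f(1-t)$.

\begin{proposition}\label{one}
Let $M$ be any knot manifold, and attach $N$ so that $\phi$ is identified with a slope detected on $M$. Then $M\cup N$ admits a taut foliation.
\end{proposition}
\begin{proof}
We begin with some foliations of $N$. Let $x$ be an orientation-reversing homeomorphism of the circle. Its suspension is a foliation of the Klein bottle, which we pull back to the $I$-bundle $N$. The induced foliation of $\partial N$ is the suspension of $x^2$. It is transverse to the circles of slope $\lambda$, and its closed leaves have slope $\phi$. Given an increasing homeomorphism $u$ of $I$, regard the circle as $[-1,1]/(-1\sim1)$ and take
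\[x(t)=-u(t)\quad (t\ge0),\qquad x(t)=-t\quad(t\le 0).\]
Then $x^2$ is $\bar u*u$, up to rescaling.

Now let $\sF$ be a foliation of $M$ detecting $\phi$. On $\partial M$ it may be isotoped to be transverse to the circles of the dual slope $\lambda$, and it is then the suspension of a circle homeomorphism $g$ with fixed points. It will extend over $N$ if we can modify it so that $g$ is conjugate to a homeomorphism of the form $\bar u*u$.

Choose a closed leaf $c\subset\partial M$, and thicken the leaf $\ell$ containing it to $\ell\times I$. We will refoliate $\ell\times I$, transversely to the $I$-fibers, so that the holonomy on $c\times I$ is a prescribed homeomorphism $u$. There are three cases.

Suppose first that $\ell$ is non-compact. Choose a properly embedded ray $r\subset\ell$ which meets $\partial\ell$ only at its initial point, on $c$. Cut along $r\times I$ and reglue by $u$. This changes the foliation of $\partial M$ only on $c\times I$. Thus $g$ becomes $A*u$, where $A$ is independent of $u$, and we take $u=\bar A$.

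Suppose next that $\ell$ is compact and $\partial\ell=c$. Since $\partial M$ is incompressible, $\ell$ has positive genus. Every $u$ is a commutator: $u$ and $u^2$ have the same fixed points and move all other points in the same directions, so they are conjugate. Hence $\ell\times I$ can be foliated with any boundary holonomy, and we again take $u=\bar A$.

Suppose finally that $\ell$ is compact and has another boundary component $c'$. Choose a properly embedded arc $r$ from $c$ to $c'$, cut along $r\times I$, and reglue by $u$. Now $g$ becomes
\[A*u^\varepsilon*B*u,\]
where $A$, $B$ and $\varepsilon=\pm1$ are independent of $u$. It suffices to solve
\[u=\bar B*\bar u^{\,\varepsilon}*\bar A,\]
for then $\bar u=A*u^\varepsilon*B$. We use infinite repetition, as in Gabai's work on suspensions \cite{Gabai92}. The equation prescribes $u$ on the outer thirds of $I$, hence on the outer thirds of the middle third, and so on. Setting $u(\frac12)=\frac12$ gives the required homeomorphism.

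In each case the foliation extends over $N$. Every leaf of the foliation of $N$ meets $\partial N$, and so meets a closed transversal of slope $\lambda$. The foliation of $M$ is still taut, because a closed transversal through $\ell$ now crosses a whole $I$-fiber of $\ell\times I$. So the foliation of $M\cup N$ is taut.
\end{proof}

{\bf The proofs of Theorems \ref{main} and \ref{count}.}
If $Y$ is a non-L-space, and in particular if $b_1(Y)>0$, then it has a coorientable taut foliation \cite[Theorem 1]{HRRW}. We may therefore keep our assumption that $Y$ is a rational homology sphere. Condition (ii) of Theorem \ref{main} gives a taut foliation by Proposition \ref{two}.

Suppose that (iii) holds, and let $M$ be the exterior of $K$. Then $Y_K$ is an irreducible graph manifold, and it is an $N$-filling of $M$ along $\phi$. If $b_1(Y_K)>0$, then $\phi$ is the rational longitude of $M$, and it is detected by Theorem \ref{detection}(1). Otherwise $Y_K$ is a rational homology sphere, and it has a coorientable taut foliation by \cite[Theorem 1]{HRRW}. By Theorem \ref{detection}(3), some slope is detected on both $M$ and the reglued copy of $N$, and by Theorem \ref{detection}(1) this slope is $\phi$. In both cases Proposition \ref{one} gives a taut foliation of $Y$.

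Conversely, let $\sF$ be a taut foliation of $Y$. If $w(\sF)=0$, then (i) holds. If $w(\sF)\ne0$, then $\kappa\geq1$ by Theorem \ref{cutting}(1). When $\kappa\ge2$ there are two disjoint vertical Klein bottles, so (ii) holds. When $\kappa=1$ the class $w(\sF)$ is dual to a single vertical Klein bottle $K$, and Theorem \ref{cutting}(2) shows that $Y$ or $Y_K$ is a non-L-space. This proves Theorem \ref{main}.

The same argument proves Theorem \ref{count}, once we know that $Y_K$ does not depend on the vertical Klein bottle $K$ when $\kappa=1$. In this case all vertical Klein bottles lie in one piece. The arcs defining any two of them are related by an orientation-preserving homeomorphism of the base which permutes the cone points of order two and fixes the boundary and the other cone points. Since the fibers of order two can all be given the same Seifert invariants, this homeomorphism lifts to the piece and extends by the identity over $Y$. \hfill$\Box$

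{\bf An example.}
Let $M$ be the exterior of the right-handed trefoil, with its usual slope coordinates. An $N$-filling of $M$ is an L-space exactly when its slope lies in the interior $(1,\infty)$ of the set of L-space slopes \cite[Section 3]{HRRW}. For $k\in\bZ$, form $Y^k=M\cup N$ by identifying $\lambda$ with the slope $3$ and $\phi$ with the slope $(3k+1)/k$. Each $Y^k$ is an L-space with first homology of order $12$, and each has $\kappa=1$. The manifold $(Y^k)_K$ is an $N$-filling along $(3k+1)/k$, which is an L-space unless $k=0$. So $Y^0$ admits a taut foliation, and no other member of the family does.

{\bf Closing remarks.}
Whether a graph manifold is an L-space can be computed from its Seifert invariants and gluing maps \cite{Rasmussen}. By Theorem \ref{count}, a count of the fibers of order two and at most two such computations decide whether it has a taut foliation.

A graph manifold rational homology sphere has a coorientable taut foliation exactly when its fundamental group acts non-trivially on $\bR$ by increasing homeomorphisms \cite{BC}. One might expect arbitrary taut foliations to correspond to actions without a global fixed point in which orientation may be reversed. This is not so. A Seifert fibered space over $S^2(4,4,4,4)$ has a fundamental group that maps onto the infinite dihedral group, and hence has such an action. When the Euler number is large the manifold is an L-space \cite{LS} with $\kappa=0$, so it has no taut foliation.

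\end{document}
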